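\documentclass[aps,prd,onecolumn,nofootinbib,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,bm,hyperref}
\newcommand{\der}{\mathrm{d}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\rt}{\bm r}
\newcommand{\rh}{\hat{\bm r}}
\newcommand{\pt}{\bm p}
\newcommand{\kt}{\bm k}
\newcommand{\et}{\bm e}
\newcommand{\gt}{\bm g}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\aem}{\alpha_{\rm em}}
\newcommand{\dav}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\st}[3]{{}^{#1}\mathrm{#2}_{#3}}
\DeclareMathOperator{\artanh}{artanh}
\allowdisplaybreaks

\begin{document}

\title{Polarized direct quarkonium production in DIS from the CGC and NRQCD:\\
all partial waves to all orders in the velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the spin density matrix for direct quarkonium production in
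electron-nucleus scattering at small $x$, combining the Color Glass Condensate
with nonrelativistic QCD. At leading order in $\alpha_s$ we obtain the short
distance coefficients of all quark-antiquark operators, for every orbital angular
momentum, spin and color state, and to all orders in both the heavy-quark velocity
$v$ and multiple scattering. The known unpolarized S and P wave cross sections are
the first terms of this result. Each partial wave is a single integral over Bessel
functions, which reduces to a finite sum in photoproduction, and the velocity
expansion converges in a domain that we give explicitly. In the correlation limit
we sum the expansion in elementary functions and find large corrections to the
color-octet hard functions. For the $J/\psi$, at lowest order in $v$ in each
channel, we find two relations among polarized cross sections that hold for any
target and any saturation scale. One is a parameter-free sum rule. The other
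measures the ratio of the $\st{1}{S}{0}$ and $\st{3}{P}{0}$ octet matrix elements
without knowledge of the gluon distribution.
\end{abstract}

\maketitle

\section{Introduction}

The gluon density of a hadron grows as the momentum fraction $x$ decreases, until
nonlinear effects limit it at transverse momenta below the saturation scale $Q_s$.
This regime is described by the Color Glass Condensate (CGC) \cite{CGC}.
Charmonium is a good probe of it, because the charm mass is large enough for
perturbation theory and yet comparable to $Q_s$ in a large nucleus. Its formation
is usually treated in nonrelativistic QCD (NRQCD) \cite{BBL}, as an expansion in
the velocity $v$ of the quarks. Since $v^2\simeq0.25$ for charm, corrections to the
first term can be as large as the saturation effects one is looking for.

The two effective theories were combined for proton-nucleus collisions in
\cite{KMV}, with applications to $J/\psi$ polarization \cite{MSV} and recently to
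$\chi_c$ production \cite{HeLiu}. For deep inelastic scattering (DIS), Cheung,
Kang, Salazar and Vogt \cite{CKSV} computed the cross section in the singlet and
octet S and P wave channels. Their result resums multiple scattering, but it is
summed over the quarkonium spin and keeps only the lowest order in $v$ in each
channel. They list both limitations as open problems. Real gluon emission was
computed for S waves in \cite{KLS}. Polarized production in DIS has been studied at
leading twist and lowest order in $v$, in transverse momentum dependent (TMD) and
collinear factorization \cite{BBPT,BPT,DAlesio}. Polarization has also been
discussed as a way to separate octet production from the large quasi-exclusive
signal \cite{Flett}.

Relativistic effects at small $x$ have been studied for color-singlet pairs.
Exclusive production has been computed with model light-front wave functions for
vector mesons, including the Melosh rotation \cite{HIKT,KNP}, and for the
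$\chi_{cJ}$ \cite{Benic}. Related wave functions were used in
$k_\perp$-factorization \cite{Babiarz}. The systematic expansion for the exclusive
$\st{3}{S}{1}$ channel \cite{EL} was carried to relative order $v^2$ by Lappi,
M\"antysaari and Penttala \cite{LMP}, and high-energy logarithms at that order were
resummed in \cite{Nefedov}. For octet channels, order-$v^2$ corrections are known
in collinear photo- and hadroproduction \cite{Xu,HeKniehl}. The spin density matrix
of open back-to-back heavy quarks was studied in \cite{FHX}. We know of no
calculation of relativistic corrections to octet production, or of polarized
inclusive production, in DIS with multiple scattering.

In this paper we remove both limitations of \cite{CKSV}, and also the restriction
to S and P waves. We use the threshold expansion of Braaten and Chen \cite{BC} and,
as in \cite{BP,BLY}, project on partial waves before expanding in $v$. The problem
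can be solved at every order because the Dirac structures of the eikonal amplitude
are invariant under light-front boosts. They can be evaluated in the rest frame of
the pair, where the whole dependence on the quarkonium momentum becomes a
three-dimensional plane wave.

Section~\ref{sec:frame} sets up the framework and states the scope of the
calculation. In Sec.~\ref{sec:pair} we write the pair amplitude in its rest frame.
Section~\ref{sec:main} contains the partial waves and our main result,
Eq.~\eqref{eq:main}. The TMD and improved TMD limits are treated in
Sec.~\ref{sec:tmd}. In Sec.~\ref{sec:jpsi} we derive the $J/\psi$ polarization
relations and estimate the size of the corrections, and we conclude in
Sec.~\ref{sec:sum}. The appendices contain the spinor algebra, the explicit
order-$v^2$ functions, the proof of convergence, and checks against known results.

\section{Theoretical Framework}
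\label{sec:frame}

\subsection{Kinematics and notations}

We use $a^\pm=(a^0\pm a^3)/\sqrt2$. The nucleus moves in the minus direction and
the photon has momentum $q=(q^+,-Q^2/2q^+,\bm 0)$. Bold symbols are Euclidean
transverse vectors, with indices $\alpha,\beta$, and
$\bm a\wedge\bm b=\epsilon_\perp^{\alpha\beta}a^\alpha b^\beta=a_1b_2-a_2b_1$. The
quark and antiquark have mass $m$ and total momentum $p=p_1+p_2$, with $p^+=q^+$.
The first axis points along $\pt$, and $p_\perp=|\pt|$.

We reach the rest frame of the pair by the light-front boost
$\bm a\to\bm a-(a^+/p^+)\pt$ followed by a boost along the third axis $\hat z$. In
this frame the nucleus moves along $-\hat z$, so spins are quantized in the target
frame. Arrows denote rest-frame three-vectors, with indices $a,b$. The quark has
momentum $\vec k=(\kt,k_3)=k\vec n$, where $\vec n=(s\cos\phi,s\sin\phi,c)$,
$c=\cos\theta$ and $s=\sin\theta$. We define
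\begin{equation}
E=\sqrt{m^2+k^2},\qquad M=2E,\qquad v=\frac kE,\qquad
\eta=\frac{k^2}{m^2},\qquad \tau=1-\frac mE .
\end{equation}
In the original frame the quark has
\begin{equation}
z=\frac{p_1^+}{p^+}=\frac12+\xi,\qquad \xi=\frac{vc}{2},\qquad
\pt_1=\kt+z\,\pt .
\label{eq:z}
\end{equation}
At fixed $\kt$ we have $\partial z/\partial k_3=2z(1-z)/E$, and therefore
\begin{equation}
\frac{\der^3p_1}{(2\pi)^32p_1^0}\frac{\der^3p_2}{(2\pi)^32p_2^0}
=\frac{\der p^+\der^2\pt}{(2\pi)^32p^+}\,\frac{\der^3k}{(2\pi)^3E}.
\label{eq:ps}
\end{equation}

\subsection{Lepton-hadron tensor decomposition}

The photon is either transverse (T), with $\epsilon^\mu=(0,0,\et)$, or longitudinal
(L), with $\epsilon^\mu=(0,Q/q^+,\bm0)$. In the linear basis $i=1,2$ label $\et$
along the first and second axes, and $i=3$ is longitudinal. Let $\der\sigma_{ii'}$
be the $\gamma^*A$ cross section with polarization $i$ in the amplitude and $i'$ in
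its conjugate. For an unpolarized electron and target,
\begin{equation}
\frac{\der\sigma^{eA}}{\der Q^2\der y\,\der p_\perp^2\der\varphi}
=\frac{\aem}{2\pi^2Q^2y}\sum_{ii'}\Lambda_{ii'}
\frac{\der\sigma_{ii'}}{\der p_\perp^2},\qquad
\Lambda_{ii'}=\ell_i\ell_{i'}+\frac{y^2}{4}\,{\rm diag}(1,1,-1)_{ii'} .
\label{eq:lepton}
\end{equation}
Here $y$ is the inelasticity, $\varphi$ is the azimuth of the electron, and
$\ell_i=(\sqrt{1-y}\cos\varphi,\sqrt{1-y}\sin\varphi,1-y/2)$. This is the standard
lepton tensor. The combinations used in \cite{CKSV} are
$\sigma_{\rm T,Tflip}=(\sigma_{11}\pm\sigma_{22})/2$,
$\sigma_{\rm L}=\sigma_{33}$ and $\sigma_{\rm TL}=\sigma_{13}/\sqrt2$.

\subsection{Color Glass Condensate}

A quark crossing the target at transverse position $\bm x$ acquires a fundamental
Wilson line $V(\bm x)$. The target enters through
\begin{align}
W_C(\pt,\rt)&=\int\der^2\bm b\;e^{-i\pt\cdot\bm b}\,
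{\rm Tr}\Big[\Big(V(\bm b+\tfrac{\rt}{2})V^\dagger(\bm b-\tfrac{\rt}{2})-1\Big)
\mathcal C_C\Big],\\
\Gcal^{C}(\pt;\rt,\rt')&=\frac1{d_C}\sum_{\rm color}
\big\langle W_C(\pt,\rt)\,W_C^*(\pt,\rt')\big\rangle_Y .
\end{align}
For the singlet $\mathcal C_1=1/\sqrt{N_c}$ and $d_1=1$. For the octet
$\mathcal C_8=\sqrt2\,t^A$ and $d_8=N_c^2-1$. The average is over color sources at
rapidity $Y$. These are the distributions of \cite{CKSV}, built from dipoles and
quadrupoles, and we need no others. We hold $Y$ fixed, since a change of $Y$ is of
higher order in $\alpha_s$. We abbreviate
\begin{equation}
\dav{f\,g}_C=\int\frac{\der^2\rt}{2\pi}\int\frac{\der^2\rt'}{2\pi}\,
\Gcal^C(\pt;\rt,\rt')\,f(\rt)\,g(\rt') .
\end{equation}

\subsection{Nonrelativistic QCD}
\label{sec:nrqcd}

Let $\Pi_{00}=1/\sqrt2$ and
$\Pi_{1S_z}=\vec\epsilon^{\,*}(S_z)\cdot\vec\sigma/\sqrt2$, with
$\vec\epsilon(0)=\hat z$ and $\vec\epsilon(\pm1)=\mp(1,\pm i,0)/\sqrt2$. With
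$\epsilon_{a_1\dots a_L}(L_z)$ the unit symmetric traceless tensors, the harmonic
polynomials are
\begin{equation}
\Ycal_{LL_z}(\vec k)=\epsilon_{a_1\dots a_L}(L_z)\,k^{a_1}\cdots k^{a_L}
=k^L\sqrt{\frac{L!}{(2L-1)!!}}\;d^L_{L_z0}(\theta)\,e^{iL_z\phi},\qquad
\big\langle|\Ycal_{LL_z}(\vec n)|^2\big\rangle=\frac{L!}{(2L+1)!!}.
\label{eq:Y}
\end{equation}
Here $d^L$ is the Wigner function and $\langle\cdots\rangle$ averages over
$\vec n$.

Write $\nu=(L,L_z,S,S_z)$. Let $\mathcal B^C_{\nu j}$ be the NRQCD bilinear that
creates a pair with vertex
$\eta^j\,\Ycal_{LL_z}(\vec k)\,\Pi^\dagger_{SS_z}\,\mathcal C_C$, where $\vec k$
stands for symmetrized covariant derivatives. The long distance matrix elements
(LDMEs) of a quarkonium $H$ with polarizations $b,b'$ are
\begin{equation}
\langle\Ocal^{C,bb'}_{\nu j,\nu'j'}\rangle=\sum_{X,\,{\rm color}}
\langle H_bX|\mathcal B^C_{\nu j}|0\rangle\,
\langle H_{b'}X|\mathcal B^C_{\nu'j'}|0\rangle^* .
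\label{eq:ldme}
\end{equation}
States are normalized nonrelativistically. As in \cite{CKSV}, singlet LDMEs are
those of \cite{BBL} divided by $2N_c$.

Like \cite{CKSV}, we assume NRQCD factorization and work at leading order in
$\alpha_s$ in the eikonal approximation. By ``all orders in $v$'' we mean the
coefficients of all the operators \eqref{eq:ldme}, which are those fixed by
matching on a $Q\Qb$ state. Operators with explicit field strengths are not
included. Neither are the total derivatives that account for momentum carried off
by soft gluons \cite{BRW}.

\section{Heavy-quark pair production in the CGC}
\label{sec:pair}

The leading order amplitude for $\gamma^*A\to Q\Qb X$ in the color state $C$, with
$2\pi\delta(q^+-p^+)$ removed, is \cite{CKSV}
\begin{equation}
\mathcal M=\frac{ee_Qq^+}{\pi}\int\der^2\rt\;e^{-i(\kt+\xi\pt)\cdot\rt}\,
\bar u(p_1)\,\mathcal N\,v(p_2)\,W_C(\pt,\rt),
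\label{eq:M}
\end{equation}
\begin{equation}
\mathcal N_{\rm L}=-z(1-z)\,QK\,\frac{\gamma^+}{q^+},\qquad
\mathcal N_{\rm T}=-\Big[iD\,\hat r^\alpha e^\beta
\big(\tfrac14[\gamma^\alpha,\gamma^\beta]+\xi\delta^{\alpha\beta}\big)
+\tfrac m2K\,e^\alpha\gamma^\alpha\Big]\frac{\gamma^+}{q^+}.
\label{eq:N}
\end{equation}
We have used $(\pt_1-\pt_2)/2=\kt+\xi\pt$ and defined, with $r=|\rt|$ and
$\rh=\rt/r$,
\begin{equation}
K=K_0(\Qb_\xi r),\qquad D=\Qb_\xi K_1(\Qb_\xi r),\qquad
\Qb_\xi^2=\Qb^2-\xi^2Q^2,\qquad \Qb^2=m^2+\tfrac14Q^2 .
\end{equation}
Since $\xi=k_3/2E$, the phase in Eq.~\eqref{eq:M} is a plane wave in the rest
frame:
\begin{equation}
(\kt+\xi\pt)\cdot\rt=\vec k\cdot\vec R,\qquad
\vec R=\Big(\rt,\ \frac{\pt\cdot\rt}{2E}\Big).
\label{eq:R}
\end{equation}
The vector $\vec R$ depends on $k$ but not on $\vec n$.

The spinor products are evaluated in Appendix~\ref{app:spin}. In terms of Pauli
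spinors, $\bar u\mathcal Nv=\chi^\dagger N\chi'$, with
\begin{align}
N_{\rm L}&=-\tfrac14Q\,(1-v^2c^2)\,K\,\Sigma_3,\qquad\qquad
\vec\Sigma=\vec\sigma-\tau\,\vec n\,(\vec n\cdot\vec\sigma),\nonumber\\
N_{\rm T}&=\frac{iD}{2E}\Big[(\rh\wedge\et)(im+\kt\wedge\bm\sigma)
-(\rh\cdot\et)\,k_3\Sigma_3\Big]
+\frac{mK}{2E}\Big[m\,\et\cdot\bm\sigma
+\frac{(\et\cdot\kt)(\vec k\cdot\vec\sigma)}{E+m}+i\,\et\wedge\kt\Big].
\label{eq:Nrest}
\end{align}
These matrices are exact in $\vec k$ and do not depend on $\pt$.

We absorb the factor $1/E$ of Eq.~\eqref{eq:ps} into the amplitude and define
$\Phi_{SS_z}=E^{-1/2}e^{-i\vec k\cdot\vec R}\,{\rm tr}[\Pi_{SS_z}N]$. For the spin
triplet we write $\Phi_{1S_z}=\epsilon_b^*(S_z)\Phi^b$. Then
\begin{subequations}
\label{eq:Phi}
\begin{align}
\Phi_{{\rm T},00}&=\frac{m}{\sqrt{2E^3}}\;\et\wedge(D\,\rh+iK\,\kt)\;
e^{-i\vec k\cdot\vec R},\qquad \Phi_{{\rm L},00}=0,\\
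\Phi_{\rm T}^b&=\frac{1}{\sqrt{2E^3}}\Big\{ikD\big[n^at^{ab}
+\tau(\rh\cdot\et)c^2n^b\big]+mK\big[m\,e^b+E\tau(\et\cdot\bm n)n^b\big]\Big\}
e^{-i\vec k\cdot\vec R},\\
\Phi_{\rm L}^b&=-\frac{Q}{2\sqrt{2E}}\,(1-v^2c^2)\,(\hat z^b-\tau c\,n^b)\,K\,
e^{-i\vec k\cdot\vec R},
\end{align}
\end{subequations}
where
\begin{equation}
t^{ab}=(\rh\wedge\et)\,\epsilon_\perp^{ab}-(\rh\cdot\et)\,\hat z^a\hat z^b .
\end{equation}
Dividing by the flux $2q^+$ and using Eq.~\eqref{eq:ps}, the cross section for an
open pair is
\begin{equation}
\frac{\der\sigma^{Q\Qb}_{ii'}}{\der p_\perp^2}=\aem e_Q^2\sum_Cd_C
\int\frac{\der^3k}{(2\pi)^3}\sum_{S,S_z}
\dav{\Phi_{i,SS_z}\,\Phi^*_{i',SS_z}}_C .
\label{eq:open}
\end{equation}

\section{Quarkonium production in CGC + NRQCD}
\label{sec:main}

\subsection{Partial waves}

We define the perturbative functions $\Fcal_\nu$ by
$\Phi_{SS_z}=\sum_{L,L_z}\Ycal_{LL_z}(\vec k)\,\Fcal_\nu(k^2,\rt)$. By
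Eq.~\eqref{eq:Y},
\begin{equation}
\Fcal_\nu=\frac{(2L+1)!!}{L!\,k^L}\,
\big\langle\Ycal^*_{LL_z}(\vec n)\,\Phi_{SS_z}\big\rangle .
\label{eq:proj}
\end{equation}
To do the azimuthal integral we use photon helicities $\lambda=0,\pm1$, with
$\et=(1,i\lambda)/\sqrt2$ for $\lambda=\pm1$. Any transverse vector then obeys
$\bm a\wedge\et=i\lambda\,\bm a\cdot\et$, and Eq.~\eqref{eq:Phi} takes the form
\begin{equation}
\Phi_{SS_z}=\frac{e^{-i\vec k\cdot\vec R}}{\sqrt{2E^3}}\;e^{i(\lambda-S_z)\phi}
\Big[A_KK-i\lambda A_DD\,e^{i\lambda(\phi_r-\phi)}\Big].
\end{equation}
Here $\phi_r$ is the azimuth of $\rt$, and $A_K$ and $A_D$ are given in
Table~\ref{tab:A}. We now use
$\int\frac{\der\phi}{2\pi}e^{il\phi-it\cos(\phi-\phi_r)}=(-ie^{i\phi_r})^lJ_l(t)$
and $i^\lambda=i\lambda$ for $\lambda=\pm1$. With $l=\lambda-L_z-S_z$ the result is
\begin{equation}
\boxed{\;\Fcal_{\lambda,\nu}=\frac{2L+1}{k^L}\sqrt{\frac{(2L-1)!!}{2E^3\,L!}}\,
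(-ie^{i\phi_r})^l\int_{-1}^1\frac{\der c}{2}\,d^L_{L_z0}(\theta)\,
e^{-\frac i2vc\,\pt\cdot\rt}
\Big[A_KK\,J_l(krs)+A_DD\,J_{l-\lambda}(krs)\Big].\;}
\label{eq:master}
\end{equation}
This holds for every channel and for all $k$, $Q$ and $p_\perp$. States of definite
$J$ follow from Clebsch-Gordan coefficients.

\begin{table}[t]
\caption{Coefficients in Eq.~\eqref{eq:master}. The spin singlet vanishes for
$\lambda=0$.}
\label{tab:A}
\begin{ruledtabular}
\begin{tabular}{llll}
photon & pair spin & $A_K$ & $A_D$\\ \hline
$\lambda=\pm1$ & $S=0$ & $\lambda mks/\sqrt2$ & $m/\sqrt2$\\
$\lambda=\pm1$ & $S=1$, $S_z=0$ & $mE\tau sc/\sqrt2$ &
$\lambda kc(1-\tau c^2)/\sqrt2$\\
$\lambda=\pm1$ & $S=1$, $S_z=\pm1$ &
$-S_zm\,(m\,\delta_{\lambda S_z}+E\tau s^2/2)$ & $ks(1+\lambda S_z\tau c^2)/2$\\
$\lambda=0$ & $S=1$, $S_z=0$ & $-QE(1-v^2c^2)(1-\tau c^2)/2$ & $0$\\
$\lambda=0$ & $S=1$, $S_z=\pm1$ & $-S_zQE(1-v^2c^2)\,\tau sc/(2\sqrt2)$ & $0$\\
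\end{tabular}
\end{ruledtabular}
\end{table}

Equation~\eqref{eq:Phi} shows that
$\Phi_{SS_z}(-\vec k,-\rt)=(-1)^{S+1}\Phi_{SS_z}(\vec k,\rt)$. Hence
\begin{equation}
\Fcal_\nu(k^2,-\rt)=(-1)^{L+S+1}\Fcal_\nu(k^2,\rt).
\label{eq:parity}
\end{equation}
As charge conjugation requires, channels with $L+S$ even couple only to the part of
$W_C$ that is odd in $\rt$, and the other channels only to the even part.

\subsection{Velocity expansion}

The remaining integral can be done term by term. We expand the propagator in
$K=\int\frac{\der^2\bm l}{2\pi}e^{i\bm l\cdot\rt}/(\bm l^2+\Qb^2-\xi^2Q^2)$ as a
geometric series and use $D=-\partial_rK$. For $f=K,D$ this gives
$f=\sum_n(\xi Q)^{2n}f^{(n)}$, with
\begin{equation}
K^{(n)}=\frac1{n!}\Big(\frac r{2\Qb}\Big)^nK_n(\Qb r),\qquad
D^{(n)}=\frac{\Qb}{n!}\Big(\frac r{2\Qb}\Big)^nK_{n-1}(\Qb r).
\end{equation}
The series converge for every physical $v$, because $\xi^2Q^2<\Qb^2$.

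Next let $F_L(t)=j_L(t)/t^L$, where $j_L$ is the spherical Bessel function, so that
$F_L'=-tF_{L+1}$. We have
$\langle e^{-i\vec k\cdot\vec R}\rangle=F_0(k|\vec R|)$, and each factor $n^a$ acts
on this as $(i/k)\,\partial/\partial R^a$. By induction on $j$,
\begin{equation}
\Omega^{a_1\dots a_j}\equiv\big\langle n^{a_1}\cdots n^{a_j}
e^{-i\vec k\cdot\vec R}\big\rangle
=\sum_{0\le l\le j/2}F_{j-l}(k|\vec R|)\,
\big\{\delta^{\,l}\,(-ik\vec R)^{j-2l}\big\}^{a_1\dots a_j}.
\label{eq:Omega}
\end{equation}
The braces sum over the distinct ways of placing $2l$ indices on Kronecker symbols
and the rest on $-ik\vec R$. For example,
$\Omega^{ab}=\delta^{ab}F_1-k^2R^aR^bF_2$. Including the photon wave function,
\begin{equation}
\Omega_f^{a_1\dots a_j}\equiv\big\langle f\,n^{a_1}\cdots n^{a_j}
e^{-i\vec k\cdot\vec R}\big\rangle
=\sum_{n\ge0}\Big(\frac{vQ}2\Big)^{2n}f^{(n)}\,
\Omega^{a_1\dots a_j\,3\dots3},
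\label{eq:Omegaf}
\end{equation}
where the index $3$ is repeated $2n$ times. The S waves can now be read off from
Eq.~\eqref{eq:Phi}:
\begin{subequations}
\label{eq:Swave}
\begin{align}
\Fcal_{\rm T}[\st1S0]&=\frac m{\sqrt{2E^3}}\;e^\alpha\epsilon_\perp^{\alpha\beta}
\big(\hat r^\beta\,\Omega_D+ik\,\Omega_K^\beta\big),\\
\Fcal^b_{\rm T}[\st3S1]&=\frac1{\sqrt{2E^3}}\Big\{ik\big[\Omega_D^at^{ab}
+\tau(\rh\cdot\et)\,\Omega_D^{33b}\big]+m^2e^b\,\Omega_K
+mE\tau\,e^a\Omega_K^{ab}\Big\},\\
\Fcal^b_{\rm L}[\st3S1]&=-\frac Q{2\sqrt{2E}}\Big\{\hat z^b
\big(\Omega_K-v^2\Omega_K^{33}\big)
-\tau\big(\Omega_K^{3b}-v^2\Omega_K^{333b}\big)\Big\}.
\end{align}
\end{subequations}
By Eq.~\eqref{eq:proj}, the wave of orbital momentum $L$ follows from the same
expressions. One appends $L$ indices to every $\Omega_f$, contracts them with
$\epsilon^*_{a_1\dots a_L}(L_z)$, and multiplies by $(2L+1)!!/(L!\,k^L)$.

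At $Q=0$ only the term $n=0$ of Eq.~\eqref{eq:Omegaf} survives. In photoproduction
every channel is therefore a finite sum of Bessel functions. For instance,
\begin{equation}
\Fcal_{\rm T}[\st1S0]\Big|_{Q=0}=\frac{m\;\et\wedge\rh}{\sqrt{2E^3}}
\Big[mK_1(mr)\,F_0(k|\vec R|)+k^2rK_0(mr)\,F_1(k|\vec R|)\Big].
\end{equation}

For any $Q$ we define the Taylor coefficients by
$\Fcal_\nu=\sum_{j\ge0}\eta^j\Fcal_{\nu j}$. Each $\Fcal_{\nu j}$ is a finite sum,
and Appendix~\ref{app:explicit} lists the first ones. In Appendix~\ref{app:conv} we
prove that the series still converges after integration against $\Gcal^C$, for any
target of finite size, provided
\begin{equation}
|\eta|<1\qquad\text{and}\qquad
|\eta|\,p_\perp^2<(1-2|\eta|)\,Q^2+4m^2(1-|\eta|)^2 .
\label{eq:conv}
\end{equation}
At $\eta=1/4$ this reads $p_\perp^2<9m^2+2Q^2$, with no condition on $Q_s$.

\subsection{Differential cross section}

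The matrices $\Pi_{SS_z}$ and $\mathcal C_C$ are orthonormal. The pair amplitude is
thus a sum of tree-level matrix elements of the $\mathcal B^C_{\nu j}$, with
coefficients $\int\frac{\der^2\rt}{2\pi}\Fcal_{\nu j}W_C$ in the normalization of
Eq.~\eqref{eq:open}. The coefficients are unique, since the polynomials
$\eta^j\Ycal_{LL_z}$ are linearly independent. The average over color sources
removes singlet-octet interference and makes the octet term diagonal in color.
Replacing the free pair by $H+X$ and using Eq.~\eqref{eq:lepton}, we obtain
\begin{equation}
\boxed{\;\frac{\der\sigma^{eA\to eH+X}_{bb'}}
{\der Q^2\der y\,\der p_\perp^2\der\varphi}
=\frac{\aem^2e_Q^2}{2\pi^2Q^2y}\sum_{ii'}\Lambda_{ii'}\sum_{C=1,8}\;
\sum_{\nu j,\,\nu'j'}\langle\Ocal^{C,bb'}_{\nu j,\nu'j'}\rangle\;
\dav{\Fcal_{i,\nu j}\,\Fcal^*_{i',\nu'j'}}_C\;.}
\label{eq:main}
\end{equation}
Together with Eq.~\eqref{eq:master}, this is our main result. It includes the
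interference between different channels, such as S--D mixing.

The result of \cite{CKSV} is recovered by summing over $b=b'$ and keeping
$j=j'=0$ and $L=L'\le1$. Rotational invariance then reduces the LDMEs to
$\langle\Ocal_\kappa\rangle/(2J+1)$ for $\kappa={}^{2S+1}L_J^{[C]}$, and the
functions $\Gamma^\kappa$ of that paper are
$\aem e_Q^2\sum_{J_z}\Fcal_0\Fcal_0^*/(2J+1)$. The first relativistic correction to
a channel replaces $\Fcal_0\Fcal_0^*$ by $\Fcal_1\Fcal_0^*+\Fcal_0\Fcal_1^*$.

By orthogonality, $\langle\Phi\Phi^*\rangle=\sum_{L,L_z}
\frac{L!\,k^{2L}}{(2L+1)!!}\Fcal_\nu\Fcal_\nu^*$. Equation~\eqref{eq:master}
therefore also resolves the open cross section \eqref{eq:open} into partial waves
at fixed pair mass. This is the input needed by the improved color evaporation
model \cite{ICEM}.

\section{Correlation limit and beyond}
\label{sec:tmd}

\subsection{Correlation limit}

For $p_\perp^2,Q_s^2\ll Q^2+M^2$ the operator $W_C$ is expanded to first order in
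$\rt$. The singlet drops out and \cite{DMXY,CKSV}
\begin{equation}
\Gcal^8\simeq\frac{\alpha_s(2\pi)^4}{2(N_c^2-1)}\,r^\alpha r'^\beta
G^{\alpha\beta}(\pt),\qquad
G^{\alpha\beta}=\tfrac12\,{\rm diag}\big(G^{(0)}+h^{(0)},\,G^{(0)}-h^{(0)}\big).
\end{equation}
Here $G^{(0)}$ and $h^{(0)}$ are the unpolarized and linearly polarized
Weizs\"acker-Williams distributions. By Eq.~\eqref{eq:parity}, channels with $L+S$
odd vanish in this limit at every order in $v$.

Let $\gt$ be the linear polarization of the gluon, and
$\widetilde N(\bm l)=\int\frac{\der^2\rt}{2\pi}e^{-i\bm l\cdot\rt}N$. The hard
amplitude is $i\gt\cdot\nabla_{\bm l}\widetilde N$ at $\bm l=\kt$. The transform
replaces $K$ by $1/(\bm l^2+\Qb_\xi^2)$ and $iD\rh$ by
$\bm l/(\bm l^2+\Qb_\xi^2)$. With $\bm\delta=\bm l-\kt$, Eq.~\eqref{eq:Nrest}
becomes
\begin{equation}
\widetilde N_{\rm T}=\frac{(E^2-k_3^2)\,\et\cdot\bm\Sigma
+(\bm\delta\wedge\et)(im+\kt\wedge\bm\sigma)-(\bm\delta\cdot\et)\,k_3\Sigma_3}
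{2E\,(\bm l^2+\Qb_\xi^2)},\qquad
\widetilde N_{\rm L}=-\frac{Q(1-v^2c^2)\,\Sigma_3}{4\,(\bm l^2+\Qb_\xi^2)}.
\label{eq:Ntilde}
\end{equation}
At $\bm l=\kt$ the denominator factorizes,
$\kt^2+\Qb_\xi^2=\frac14(1-v^2c^2)(Q^2+M^2)$. Define $w=M^2/(Q^2+M^2)$. Using
$(\gt\wedge\et)(\kt\wedge\bm\sigma)=(\gt\cdot\kt)(\et\cdot\bm\Sigma)
-(\et\cdot\kt)(\gt\cdot\bm\Sigma)$, we find
\begin{gather}
\gt\cdot\nabla_{\bm l}\widetilde N\big|_{\bm l=\kt}
=\frac{2}{E(Q^2+M^2)}\;\frac{im\,\gt\wedge\et+k\,B^{ab}n^a\Sigma^b}{1-v^2c^2},
\label{eq:hard}\\
B_{\rm T}^{ab}=(1-2w)g^ae^b-e^ag^b-(\gt\cdot\et)\hat z^a\hat z^b,\qquad
B_{\rm L}^{ab}=2\sqrt{w(1-w)}\;g^a\hat z^b ,\nonumber
\end{gather}
where the term $\gt\wedge\et$ is absent for a longitudinal photon.

Every partial wave is thus a finite combination of the elementary moments
\begin{equation}
\mu_n=\langle c^{2n}\rangle_v,\qquad
\langle f\rangle_v\equiv\Big\langle\frac{f}{1-v^2c^2}\Big\rangle,\qquad
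\mu_0=\frac{\artanh v}{v},\qquad
\mu_{n+1}=\frac1{v^2}\Big(\mu_n-\frac1{2n+1}\Big).
\end{equation}
Apart from the first factor in Eq.~\eqref{eq:hard}, the $\st1S0$ amplitude is
$im\mu_0\,\gt\wedge\et$, and the spin-triplet P wave is
\begin{equation}
T^{ab}=3\big\langle n^a\big(B^{db}n^d-\tau\,n^b\,B^{dd'}n^dn^{d'}\big)
\big\rangle_v .
\end{equation}
Let $\Theta^{ab}=e^ag^b+g^ae^b-(\gt\cdot\et)\delta_\perp^{ab}$. Then
$B_{\rm T}=-(\gt\cdot\et)(w\delta_\perp+\hat z\hat z)
+(1-w)(\gt\wedge\et)\epsilon_\perp-w\Theta$. The azimuthal average replaces
$n^\alpha n^\beta$ by $\frac12s^2\delta^{\alpha\beta}$ and
$n^\alpha n^\beta(n\Theta n)$ by $\frac14s^4\Theta^{\alpha\beta}$. This gives
\begin{align}
T_{\rm T}^{ab}&=-\frac{\gt\cdot\et}{3}\big[a_0\,\delta^{ab}
+a_{20}(3\hat z^a\hat z^b-\delta^{ab})\big]
+(1-w)\,a_1(\gt\wedge\et)\,\epsilon_\perp^{ab}-w\,a_{22}\,\Theta^{ab},\nonumber\\
T_{\rm L}^{ab}&=\sqrt{w(1-w)}\,\big[a_1(g^a\hat z^b-\hat z^ag^b)
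+a_{21}(g^a\hat z^b+\hat z^ag^b)\big],
\label{eq:T}
\end{align}
with the form factors
\begin{align}
a_0&=\frac{3m}{E}\langle c^2+ws^2\rangle_v
&&=1+2w+\tfrac1{10}(1-6w)\,\eta+\dots,\nonumber\\
a_1&=\tfrac32\langle s^2\rangle_v&&=1+\tfrac15\eta+\dots,\nonumber\\
a_{20}&=\tfrac32\big\langle2c^2-ws^2-\tau(3c^2-1)(c^2+ws^2)\big\rangle_v
&&=1-w+\tfrac25\eta+\dots,\nonumber\\
a_{21}&=\tfrac32\big\langle s^2(1-2\tau c^2)\big\rangle_v&&=1+O(\eta^2),\nonumber\\
a_{22}&=\tfrac32\big\langle s^2(1-\tfrac12\tau s^2)\big\rangle_v&&=1+O(\eta^2).
\label{eq:a}
\end{align}
The trace, antisymmetric and symmetric traceless parts $T_J$ of $T^{ab}$ are the
waves $J=0,1,2$. Equation~\eqref{eq:T} retains the full spin dependence.

For unpolarized production, each eigenvalue of $G^{\alpha\beta}$ is multiplied by
$2H_0|T_J|^2/(2J+1)$, where
\begin{equation}
H_0=\frac{16\,\mathcal A}{M^3(Q^2+M^2)^2},\qquad
\mathcal A=\frac{\alpha_s\aem e_Q^2(2\pi)^4}{N_c^2-1}.
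\end{equation}
The short distance coefficients are
$\der\hat\sigma_{\rm T,L}/\der p_\perp^2=H_{\rm T,L}G^{(0)}$ and
$\der\hat\sigma_{\rm Tflip}/\der p_\perp^2=H_{\rm Tflip}h^{(0)}$, with the hard
functions of Table~\ref{tab:H}. The TL term vanishes because the two photon
polarizations populate different $J_z$. The table takes equal $k$ in the amplitude
and its conjugate, so its $\eta^n$ term is the sum of the coefficients with
$j+j'=n$. At $k=0$ it reduces to the hard functions of \cite{BBPT,CKSV}.

\begin{table}[t]
\caption{Color-octet TMD hard functions to all orders in $v$, in units of $H_0$.}
\label{tab:H}
\begin{ruledtabular}
\begin{tabular}{llll}
channel & $H_{\rm T}$ & $H_{\rm L}$ & $H_{\rm Tflip}$\\ \hline
$\st1S0$ & $m^2\mu_0^2$ & $0$ & $-m^2\mu_0^2$\\
$\st3P0$ & $\frac13a_0^2$ & $0$ & $\frac13a_0^2$\\
$\st3P1$ & $\frac23(1-w)^2a_1^2$ & $\frac43w(1-w)a_1^2$ & $-\frac23(1-w)^2a_1^2$\\
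$\st3P2$ & $\frac2{15}(a_{20}^2+6w^2a_{22}^2)$ & $\frac45w(1-w)a_{21}^2$ &
$\frac2{15}a_{20}^2$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Improved TMD limit}

The improved TMD approximation \cite{Kotko,BMSS} keeps all powers of $p_\perp$. In
the form used in \cite{CKSV}, it replaces $r^\alpha$ in the correlation limit by
$r^\alpha\int_{-1/2}^{1/2}\der t\,e^{-it\pt\cdot\rt}$. This is again odd in $\rt$,
so the same channels vanish. To all orders in $v$, Eq.~\eqref{eq:hard} is replaced
by
\begin{equation}
\int_{-1/2}^{1/2}\der t\;\gt\cdot\nabla_{\bm l}\widetilde N(\bm l)
\Big|_{\bm l=\kt+(\xi+t)\pt},
\label{eq:itmd}
\end{equation}
which is projected as in Eq.~\eqref{eq:proj}.

In the $k_\perp$-factorization limit $h^{(0)}=G^{(0)}$, and only $\gt$ along $\pt$
contributes. The integrand is then a total derivative, and Eq.~\eqref{eq:itmd}
equals $[\widetilde N(\kt+z\pt)-\widetilde N(\kt-(1-z)\pt)]/p_\perp$. For the spin
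singlet this is $(im/E)(\gt\wedge\et)$ times
\begin{equation}
\sum_\pm\Big[Q^2+M^2+p_\perp^2\pm v\big(2Mp_\perp n_1
+(p_\perp^2-Q^2-M^2)\,c\big)\Big]^{-1}.
\end{equation}
The denominators are linear in $\vec n$, so the angular average is elementary:
\begin{equation}
H_{\rm T}[\st1S0]=\frac{16\,\mathcal A\,m^2}{M^3(Q^2+M^2+p_\perp^2)^2}
\Big(\frac{\artanh u}{u}\Big)^2,\qquad
u^2=v^2\Big[1-\frac{4Q^2p_\perp^2}{(Q^2+M^2+p_\perp^2)^2}\Big].
\end{equation}

\section{Analysis of $J/\psi$ production}
\label{sec:jpsi}

\subsection{Polarization relations}

We first keep the four standard channels $\st3S1^{[1]}$, $\st3S1^{[8]}$,
$\st1S0^{[8]}$ and $\st3PJ^{[8]}$, each at lowest order in $v$, as in \cite{CKSV}.
Heavy-quark spin symmetry fixes the polarized LDMEs \cite{BBL,BKV}. The $\st1S0$
channel is unpolarized. In the triplet channels the $J/\psi$ inherits the spin of
the pair, and the orbital index is summed incoherently. We use linear polarizations
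$b=1,2,3$ and define
\begin{equation}
O_S=\tfrac13\langle\Ocal(\st1S0^{[8]})\rangle,\qquad
O_P=\langle\Ocal(\st3P0^{[8]})\rangle/m^2,\qquad
\bm X=D^{(0)}\rh,\qquad \vec Z=m^2K^{(0)}\vec R\,\big|_{k=0}.
\end{equation}
At $\eta=0$ the functions of Appendix~\ref{app:explicit} are
$\tilde X_i/\sqrt{2m}$ for $\st1S0$, $\sqrt{m/2}\,K^{(0)}\zeta_i\delta_i^b$ for
$\st3S1$, and $i\vec f_i^{\;b}/\sqrt{2m^3}$ for the triplet P wave. The arrow on
$\vec f$ is the orbital index. We have $\tilde X_i=(X_2,-X_1,0)$,
$\zeta_i=(1,1,-Q/2m)$ and, with rows $i$ and columns $b$,
\begin{equation}
\vec f_i^{\;b}=\begin{pmatrix}
X_2\hat y-\vec Z & -X_2\hat x & -X_1\hat z\\
-X_1\hat y & X_1\hat x-\vec Z & -X_2\hat z\\
0&0&\frac{Q}{2m}\vec Z\end{pmatrix}.
\end{equation}
Equation~\eqref{eq:main} then gives the complete density matrix
\begin{equation}
\frac{\der\sigma^{bb'}_{ii'}}{\der p_\perp^2}=\frac{\aem e_Q^2}{2m}\Big\{
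O_S\,\delta^{bb'}\dav{\tilde X_i\tilde X_{i'}}_8
+O_P\dav{\vec f_i^{\;b}\cdot\vec f_{i'}^{\;b'}}_8
+\frac{m^2}{3}\zeta_i\zeta_{i'}\delta_i^b\delta_{i'}^{b'}
\sum_C\langle\Ocal(\st3S1^{[C]})\rangle\dav{K^{(0)}K^{(0)}}_C\Big\}.
\label{eq:rho}
\end{equation}

Let $\sigma_{i\to b}=\der\sigma_{ii}^{bb}/\der p_\perp^2$ and
$I_\alpha=(\aem e_Q^2/2m)\dav{X_\alpha X_\alpha}_8$, with no sum over $\alpha$. The
$\st3S1$ channels and the vector $\vec Z$ contribute only when $i=b$. The cross
sections that change the polarization are therefore
\begin{align}
\sigma_{1\to2}&=(O_S+O_P)\,I_2,&\sigma_{1\to3}&=O_SI_2+O_PI_1,&
\sigma_{3\to1}&=0,\nonumber\\
\sigma_{2\to1}&=(O_S+O_P)\,I_1,&\sigma_{2\to3}&=O_SI_1+O_PI_2,&
\sigma_{3\to2}&=0.
\label{eq:flip}
\end{align}
Eliminating $I_1$ and $I_2$, we obtain
\begin{gather}
\sigma_{1\to2}+\sigma_{2\to1}=\sigma_{1\to3}+\sigma_{2\to3},
\label{eq:sumrule}\\
\sigma_{1\to3}-\sigma_{2\to3}=\frac{O_S-O_P}{O_S+O_P}\,
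\big(\sigma_{1\to2}-\sigma_{2\to1}\big).
\label{eq:ratio}
\end{gather}
No property of $\Gcal^C$ was used. The two relations hold at every $Q$, $p_\perp$
and $Q_s$, they are preserved by small-$x$ evolution, and they survive binning
because they are linear.

Equation~\eqref{eq:sumrule} contains no parameters, like the Lam-Tung relation in
dilepton production \cite{LamTung}. Equation~\eqref{eq:ratio} determines $O_S/O_P$
whenever $I_1\ne I_2$. Extracting these LDMEs from ratios was proposed in
\cite{BBPT,BPT}. What Eq.~\eqref{eq:ratio} adds is that it is exact in multiple
scattering and receives no contribution from the lowest-order diffractive channel.
The asymmetry $(\sigma_{2\to1}-\sigma_{1\to2})/(\sigma_{2\to1}+\sigma_{1\to2})$ is
independent of the LDMEs, and equals $h^{(0)}/G^{(0)}$ in the correlation limit.

Equation~\eqref{eq:ratio} can be used at a single beam energy. The dilepton angular
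distribution determines the diagonal elements in $b$. For $b=1,2$ longitudinal
photons do not contribute, so the constant and $\cos2\varphi$ terms of
Eq.~\eqref{eq:lepton} fix $\sigma_{1\to b}$ and $\sigma_{2\to b}$. For $b=3$ the
$\cos2\varphi$ term gives $\sigma_{1\to3}-\sigma_{2\to3}$. Testing
Eq.~\eqref{eq:sumrule} requires in addition that $\sigma_{3\to3}$ be separated, or
that $Q\ll m$.

Both relations receive corrections in $\alpha_s$ and $v^2$. One of these needs
care. The term containing $t^{ab}$ in Eq.~\eqref{eq:3S1} changes the polarization
in the $\st3S1^{[1]}$ channel. Its square is of order $v^4$, formally the same
order as the octet LDMEs. It is a color-singlet exchange, so it vanishes in the
correlation limit. Elsewhere it should be subtracted using Eq.~\eqref{eq:3S1}, or
suppressed by rejecting events with a rapidity gap.

\subsection{Size of the relativistic corrections}

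Let $w_0=4m^2/(Q^2+4m^2)$ and $\bar H_0=H_0|_{k=0}$. To first order,
$w=w_0[1+(1-w_0)\eta]$ and $H_0=\bar H_0[1-(\frac32+2w_0)\eta]$. For the P waves we
form $H[{}^3{\rm P}]=\sum_J(2J+1)H[\st3PJ]$. Equation~\eqref{eq:a} and
Table~\ref{tab:H} give, up to $O(\eta^2)$,
\begin{align}
H_{\rm T}[\st1S0]&=m^2\bar H_0\big[1-(\tfrac56+2w_0)\,\eta\big],\nonumber\\
H_{\rm T}[{}^3{\rm P}]&=\bar H_0\big[3-4w_0+8w_0^2
-\tfrac1{10}(31+64w_0-160w_0^2+320w_0^3)\,\eta\big],\nonumber\\
H_{\rm L}[{}^3{\rm P}]&=8\bar H_0\,w_0(1-w_0)
\big[1-(\tfrac3{10}+4w_0)\,\eta\big],\nonumber\\
H_{\rm Tflip}[{}^3{\rm P}]&=\bar H_0\big[4w_0-1
+\tfrac1{10}(13+8w_0-136w_0^2)\,\eta\big].
\label{eq:first}
\end{align}

The octet LDMEs with extra derivatives are poorly known. For illustration we
replace $\eta^n$ by $(1/4)^n$, close to the singlet value
$\langle k^2\rangle\simeq0.44\ {\rm GeV}^2$ for $m=1.4$ GeV used in \cite{LMP}. The
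ratio of $H_{\rm T}$ to its value at $k=0$ then follows directly from the closed
forms:
\begin{equation}
\begin{array}{l|cc|cc}
&\multicolumn{2}{c|}{Q=0}&\multicolumn{2}{c}{Q=2m}\\
&\text{first order}&\text{all orders}&\text{first order}&\text{all orders}\\ \hline
\st1S0^{[8]}&0.29&0.53&0.54&0.65\\
{}^3{\rm P}^{[8]}&0.09&0.44&0.48&0.62
\end{array}
\end{equation}
In photoproduction the first-order truncation is unreliable, and the higher orders
are needed. Much of the reduction comes from $M>2m$ in $H_0$, so it would be partly
absorbed in a new fit of $m$ and the LDMEs.

In the correlation limit the corrections do not depend on the target, and they
cancel in the azimuthally averaged nuclear modification factor. In the full CGC
result they depend on $\rt$ and reweight the dipole sizes, so they need not cancel.

\section{Summary and Outlook}
\label{sec:sum}

We have obtained the polarized cross section for direct quarkonium production in
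DIS at small $x$, Eq.~\eqref{eq:main}. Its coefficients, Eq.~\eqref{eq:master},
cover every quark-antiquark channel of NRQCD to all orders in the velocity and in
multiple scattering. They require no Wilson line correlators beyond those that
appear at lowest order. We proved convergence of the expansion in the domain
\eqref{eq:conv} and summed it in elementary functions in the correlation limit. For
the $J/\psi$ we derived the target-independent relations \eqref{eq:sumrule} and
\eqref{eq:ratio}.

Several problems remain. A complete treatment at higher orders in $v$ also needs
the operators with explicit gluon fields, whose matching involves $Q\Qb g$ states
\cite{KLS}, and the recoil against soft radiation \cite{BRW}. Our unexpanded
amplitudes may serve as hard parts in a scheme that resums this recoil \cite{SGF}.
We have not computed corrections in $\alpha_s$, and we have not evaluated the
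integrals over $\Gcal^C$ numerically. Both will be needed for a comparison with
data from the Electron-Ion Collider.

\appendix

\section{Spinor products in the rest frame}
\label{app:spin}

We first fix the signs in Eq.~\eqref{eq:N}. For $l^+=zq^+$ and a transverse photon,
$\gamma^+\gamma^-\gamma^+=2\gamma^+$ gives
\begin{equation}
\gamma^+(l\!\!\!/+m)\,\epsilon\!\!\!/\,(l\!\!\!/-q\!\!\!/+m)\gamma^+
=-2q^+\Big[\tfrac12[\gamma^\alpha,\gamma^\beta]\,l^\alpha e^\beta
+2\xi\,\bm l\cdot\et+m\,e^\alpha\gamma^\alpha\Big]\gamma^+ .
\end{equation}
For a longitudinal photon the result is $-4z(1-z)Qq^+\gamma^+$. Dividing by
$(2q^+)^2$, the loop integral of \cite{CKSV} replaces $1$ by $K$ and $\bm l$ by
$iD\rh$. This is Eq.~\eqref{eq:N}.

Under the boost to the rest frame, $\gamma^+/p^+$ is unchanged and $\gamma^\alpha$
shifts by a multiple of $\gamma^+$. Since
$(\gamma^+)^2=\gamma^+\gamma^\alpha\gamma^+=0$, the three structures in
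Eq.~\eqref{eq:N} are invariant. In the rest frame
$\gamma^+/p^+=(\gamma^0+\gamma^3)/2E$, and in the Dirac representation
\begin{equation}
u=\sqrt{E+m}\begin{pmatrix}\chi\\ \frac{\vec\sigma\cdot\vec k}{E+m}\chi
\end{pmatrix},\qquad
v=\sqrt{E+m}\begin{pmatrix}-\frac{\vec\sigma\cdot\vec k}{E+m}\chi'\\ \chi'
\end{pmatrix}.
\end{equation}
We use $(\vec\sigma\cdot\vec k)\sigma^a(\vec\sigma\cdot\vec k)
=2k^a\,\vec\sigma\cdot\vec k-k^2\sigma^a$ and
$\frac12[\gamma^\alpha,\gamma^\beta]
=-i\epsilon_\perp^{\alpha\beta}{\rm diag}(\sigma^3,\sigma^3)$. Omitting
$\chi^\dagger$ and $\chi'$ on the right, we find
\begin{align}
\bar u\,\frac{\gamma^+}{p^+}\,v&=\Sigma_3,\nonumber\\
\bar u\,\tfrac12[\gamma^\alpha,\gamma^\beta]\frac{\gamma^+}{p^+}\,v
&=-\frac{\epsilon_\perp^{\alpha\beta}}{E}\,(im+\kt\wedge\bm\sigma),\nonumber\\
\bar u\,\gamma^\alpha\frac{\gamma^+}{p^+}\,v
&=-\frac1E\Big[m\sigma^\alpha+\frac{k^\alpha\,\vec\sigma\cdot\vec k}{E+m}
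+i\epsilon_\perp^{\alpha\beta}k^\beta\Big].
\end{align}
Inserting these in Eq.~\eqref{eq:N}, with $z(1-z)=(1-v^2c^2)/4$, gives
Eq.~\eqref{eq:Nrest}. The Melosh rotation is included automatically. As a check, at
$\bm\delta=0$ Eq.~\eqref{eq:Ntilde} is proportional to the vector current
$\bar u\vec\gamma v=2E\vec\Sigma$, as it must be when no momentum is transferred.

\section{Explicit perturbative functions}
\label{app:explicit}

In this appendix $K=K^{(0)}$, $D=D^{(0)}$, and
\begin{gather}
\dot K=\frac{Q^2r}{8\Qb}K_1(\Qb r),\qquad \dot D=\frac{Q^2r}{8}K_0(\Qb r),\qquad
\vec\rho=\big(m\rt,\tfrac12\pt\cdot\rt\big),\nonumber\\
\Delta^{ab}=\delta^{ab}+2\hat z^a\hat z^b,\qquad
\Xi^{ab}(\vec d\,)=d^a\rho^b+\rho^ad^b+(\vec d\cdot\vec\rho\,)\,\delta^{ab}.
\end{gather}

\subsection{S and P waves through relative order $v^2$}

To first order $m\vec R=\vec\rho-\frac12\eta\rho_3\hat z$ and $\tau=\eta/2$, while
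$(2L+1)!!\,F_L(t)=1-t^2/(4L+6)+\dots$. After multiplication by $(m/E)^{3/2}$, the
quantities $\Omega_f$, $(3im/k)\Omega_f^a$ and $3\Omega_f^{ab}$ of
Eq.~\eqref{eq:Omegaf} become
\begin{align}
U_f&=f+\eta\Big[\tfrac13\dot f-\big(\tfrac34+\tfrac16|\vec\rho\,|^2\big)f\Big],
\nonumber\\
U_f^a&=f\rho^a+\eta\Big[\tfrac15\dot f\Delta^{ab}\rho^b
-\big(\tfrac34+\tfrac1{10}|\vec\rho\,|^2\big)f\rho^a-\tfrac12f\rho_3\hat z^a\Big],
\nonumber\\
U_f^{ab}&=f\delta^{ab}+\eta\Big[\tfrac15\dot f\Delta^{ab}
-\big(\tfrac34+\tfrac1{10}|\vec\rho\,|^2\big)f\delta^{ab}
-\tfrac15f\rho^a\rho^b\Big].
\end{align}
Tensors of higher rank are needed only at lowest order. There
$3\Omega_f^{33ab}=\frac15f\Delta^{ab}$ and
$(3im/k)\,d^{d}\,\Omega_f^{dab}=\frac15f\,\Xi^{ab}(\vec d\,)$. With $a$ the orbital
index and $b$ the spin index, Eq.~\eqref{eq:Swave} gives, up to $O(\eta^2)$,
\begin{align}
\Fcal_{\rm T}[\st1S0]&=\frac{\et\wedge\rh}{\sqrt{2m}}
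\Big\{U_D+\tfrac13\eta\,m^2rK\Big\},\label{eq:1S0}\\
\Fcal^b_{\rm T}[\st3S1]&=\sqrt{\frac m2}\Big\{\big(U_K+\tfrac16\eta K\big)e^b
+\frac{\eta}{3m}D\,\rho^at^{ab}\Big\},\label{eq:3S1}\\
\Fcal^b_{\rm L}[\st3S1]&=-\frac{Q}{2\sqrt{2m}}\,U_K\,\hat z^b,\label{eq:3S1L}\\
\Fcal^a_{\rm T}[\st1P1]&=\frac{i}{\sqrt{2m^3}}\,
e^\alpha\epsilon_\perp^{\alpha\beta}
\Big\{m\,U_K^{a\beta}-\hat r^\beta U_D^a\Big\},\label{eq:1P1}\\
\Fcal^{ab}_{\rm T}[{}^3{\rm P}]&=\frac{i}{\sqrt{2m^3}}\Big\{U_D^{ad}t^{db}
-m\,U_K^ae^b+\frac{\eta}{10}\big[D(\rh\cdot\et)\Delta^{ab}
-mK\,\Xi^{ab}(\et)\big]\Big\},\label{eq:3P}\\
\Fcal^{ab}_{\rm L}[{}^3{\rm P}]&=\frac{iQ}{2\sqrt{2m^3}}\Big\{U_K^a\hat z^b
+\eta K\Big[\big(\tfrac12\rho^a-\tfrac15\Delta^{ad}\rho^d\big)\hat z^b
-\tfrac1{10}\Xi^{ab}(\hat z)\Big]\Big\}.\label{eq:3PL}
\end{align}
The $\st3PJ$ functions are the trace, antisymmetric and symmetric traceless parts
of the last two tensors.

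\subsection{Arbitrary $L$ at lowest order}

The lowest-order term of $\Fcal_\nu$ comes from the part of $\Phi$ of degree $L$ in
$\vec k$. In it we may set $E=m$, because terms proportional to $k^2$ contain no
harmonic of degree $L$. Define
\begin{equation}
P_L^f=\sum_{0\le n\le L/2}f^{(n)}\Big(\frac{Qk_3}{2m}\Big)^{2n}
\frac{(-i\vec k\cdot\vec\rho/m)^{L-2n}}{(L-2n)!},
\end{equation}
with $P_L^f=0$ for $L<0$. The singlet, transverse triplet and longitudinal triplet
functions are then, respectively,
\begin{align}
&\frac1{\sqrt{2m}}\;\et\wedge\big(\rh\,P_L^D+i\kt\,P_{L-1}^K\big),\nonumber\\
&\frac1{\sqrt{2m^3}}\Big\{m^2e^bP_L^K+ik^at^{ab}P_{L-1}^D
+\tfrac12(\et\cdot\kt)k^bP_{L-2}^K
+\frac{i(\rh\cdot\et)k_3^2k^b}{2m^2}P_{L-3}^D\Big\},\nonumber\\
&-\frac Q{2\sqrt{2m}}\Big\{\hat z^bP_L^K
-\frac{k_3(2k_3\hat z^b+k^b)}{2m^2}P_{L-2}^K
+\frac{k_3^3k^b}{2m^4}P_{L-4}^K\Big\},
\end{align}
with $k^{a_1}\cdots k^{a_L}$ replaced by $\epsilon^*_{a_1\dots a_L}(L_z)$. The case
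$L=2$ gives the $\st1D2$ and $\st3DJ$ channels.

\section{Convergence of the velocity expansion}
\label{app:conv}

We assume only that $\Gcal^C$ is bounded by a polynomial in $r$ and $r'$. This
holds if $V=1$ outside a region of area $S_\perp$. Indeed, the trace in $W_C$ is at
most $2\sqrt{N_c}$ by unitarity and is supported on an area of at most $2S_\perp$,
so $|W_C|\le4\sqrt{N_c}\,S_\perp$.

Fix a real direction $\vec n$ and let $k$ be complex, with $|\eta|<1$. Then $E$,
$v$ and $\tau$ are analytic in $k$, and $|v|^2\le|\eta|/(1-|\eta|)$. The
Cauchy-Schwarz inequality and $({\rm Re}\,\Qb_\xi)^2\ge{\rm Re}\,\Qb_\xi^2$ give
\begin{equation}
|\vec k\cdot\vec R|\le r\big(|k|s+\tfrac12|v||c|\,p_\perp\big)
\le r\sqrt{|k|^2+\tfrac14|v|^2p_\perp^2},\qquad
({\rm Re}\,\Qb_\xi)^2\ge\Qb^2-\tfrac14|v|^2Q^2 .
\end{equation}
Also $|K_n(\zeta)|\le K_n({\rm Re}\,\zeta)$ for ${\rm Re}\,\zeta>0$, from the usual
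integral representation. Hence $\Phi$ decays exponentially in $r$, uniformly in
$\vec n$ and locally uniformly in $k$, if
\begin{equation}
m^2|\eta|+\frac{|\eta|}{1-|\eta|}\,\frac{p_\perp^2+Q^2}{4}<\Qb^2 .
\end{equation}
This is Eq.~\eqref{eq:conv}. It defines a disc, because the left side increases
with $|\eta|$. At small $r$, $\Phi$ is at most of order $1/r$, which is integrable.
The integrals over $\rt$, $\rt'$ and the two directions are therefore analytic in
the momenta of the amplitude and of its conjugate, each in this disc. Their Taylor
series converge there and may be computed under the integral sign.

Finally, the coefficient of $k^n$ in $\Phi$ is a homogeneous polynomial of degree
$n$ in $\vec n$. It is orthogonal to $\Ycal_{LL_z}$ unless $n-L$ is even and
nonnegative. Thus $\Fcal_\nu$ is a power series in $\eta$. The statement concerns
the short distance coefficients only, and makes no claim about the growth of the
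LDMEs with $j$.

\section{Checks}
\label{app:checks}

\emph{Lowest order.} At $\eta=0$, Eqs.~\eqref{eq:1S0}--\eqref{eq:3PL} reproduce the
CGC functions $\Gamma^\kappa$ of \cite{CKSV}. For example, the trace of
Eq.~\eqref{eq:3P} is $-i(\rh\cdot\et)(D+m^2rK)/\sqrt{2m^3}$, which gives their
$\Gamma_{\rm T}$ for $\st3P0$. We find one difference, in $\Gamma_{\rm Tflip}$ for
$\st1P1$. The two terms proportional to $K_0K_1$ are printed there with opposite
signs. Equation~\eqref{eq:1P1} gives both the sign of the first, as symmetry under
$\rt\leftrightarrow\rt'$ requires. This channel does not enter their $J/\psi$
results.

\emph{Exclusive production.} The longitudinal wave function of \cite{LMP} is
proportional to
$\delta(\xi)-\frac\eta6[(\frac52+m^2r^2)\delta(\xi)-\frac14\delta''(\xi)]$. Its
overlap with $4z(1-z)K_0(\Qb_\xi r)$ is
$K-\frac\eta6[(\frac92+m^2r^2)K-2\dot K]$, in the notation of
Appendix~\ref{app:explicit}. This equals $U_K$ at $\pt=0$, in agreement with
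Eq.~\eqref{eq:3S1L}.

\emph{Two-photon decays.} At $Q=0$, Eq.~\eqref{eq:hard} is the
$\gamma\gamma\to Q\Qb$ amplitude divided by $M^2$, up to constants. Decay
coefficients carry a normalization $1/E^2$ in place of our $1/E$, so they are
proportional to $E^3H_{\rm T}$. Table~\ref{tab:H} gives
\begin{equation}
\st1S0:\ 1-\tfrac43\eta+\tfrac{68}{45}\eta^2,\qquad
\st3P0:\ 1-\tfrac73\eta,\qquad \st3P2:\ 1-2\eta .
\end{equation}
These are the known corrections \cite{BBL,BP,MaWang,BMV}. The $\st3P1$ function
vanishes for all $v$, as the Landau-Yang theorem requires.

\emph{Coordinate and momentum space.} In the correlation limit the radial integrals
$\int r^2\der r$ of the terms in Appendix~\ref{app:explicit}, in units of that of
$D$, are
\begin{equation}
m^2rK\to2w_0,\quad m^2r^2D\to8w_0,\quad \dot D\to1-w_0,\quad
m^4r^3K\to32w_0^2,\quad m^2r\dot K\to4w_0(1-w_0).
\end{equation}
Equation~\eqref{eq:1S0} becomes proportional to $1-(\frac5{12}+w_0)\eta$, and the
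trace of Eq.~\eqref{eq:3P} to $1+2w_0-(\frac{13}{20}+\frac{11}{10}w_0+4w_0^2)\eta$.
These agree with the expansions of $\mu_0\sqrt{H_0/\bar H_0}$ and
$a_0\sqrt{H_0/\bar H_0}$. The other four form factors in Eq.~\eqref{eq:a} are
reproduced in the same way.

\end{document}
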